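\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Def}{Definition}

\title{\bf Exponential moments and tails of the hitting times of continuous-state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duhalde, Foucart and Ma computed, for non-negative arguments, the joint Laplace transform of the time at which a continuous-state branching process with immigration passes below a level and of its total population up to that time. We determine this transform on the whole real plane. We give an explicit necessary and sufficient condition for it to be finite, boundary cases included, and a formula whenever it is. No moment assumption is made, and the immigration may be replaced by any L\'evy process without negative jumps. We deduce the exact exponential decay rates of both variables and sharp tail asymptotics for the hitting time. When a process with immigration has a hitting time without exponential moments, we give an integral test for each power moment.
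\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, immigration, migration, first hitting time, exponential moments, total population.

\section{Introduction and main results.}

Continuous-state branching processes with immigration (CBI processes) go back to Kawazu and Watanabe \cite{KW}. Vidmar \cite{Vid} enlarged the class by allowing the immigration to be any L\'evy process without negative jumps. We work with these processes with migration (CBM processes). They are described by two mechanisms
\begin{align*}
\Psi(z)&=\gamma z+\varsigma z^2+\int_0^\infty(e^{-zu}-1+zu\un_{\{u\le1\}})\pi(\dd u),\\
\Phi(z)&=\gamma_0z-\varsigma_0z^2-\int_0^\infty(e^{-zu}-1+zu\un_{\{u\le1\}})\nu(\dd u),
\end{align*}
where $\gamma,\gamma_0\in\R$, $\varsigma,\varsigma_0\ge0$, and $\pi,\nu$ integrate $1\wedge u^2$. We use these formulas for all real $z$. Thus $\Psi$ is convex and lower semicontinuous with values in $(-\infty,\infty]$, and $\Phi$ is concave with values in $[-\infty,\infty)$. The generator acts by
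\[
L\varphi(y)=(\varsigma y+\varsigma_0)\varphi''(y)+(\gamma_0-\gamma y)\varphi'(y)+\int_0^\infty\big(\varphi(y+u)-\varphi(y)-u\un_{\{u\le1\}}\varphi'(y)\big)(y\pi+\nu)(\dd u),
\]
so that $Le^{-zy}=(y\Psi(z)-\Phi(z))e^{-zy}$. By \cite[Theorem 2.1]{Vid}, the corresponding stochastic equation has a unique solution $X$ absorbed at $0$. It is strong Markov, has no negative jumps, is quasi-left-continuous before explosion, and tends to infinity when it explodes. If $\Phi$ is the Laplace exponent of a subordinator, $X$ is a CBI process stopped at $0$. The process is called subcritical, critical or supercritical when $\Psi'(0+)$ is respectively positive, zero or negative.

As in \cite{DFM}, we assume that $\Psi(z)>0$ for some $z>0$ and that $X$ is not deterministic, that is, $\varsigma,\varsigma_0,\pi,\nu$ do not all vanish. Set
\[
\sigma_a=\inf\{t\ge0:X_t\le a\},\qquad I_t=\int_0^tX_u\,\dd u,\qquad v=\max\Big(0,\limsup_{z\to\infty}\frac{\Phi(z)}{\Psi(z)}\Big).
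\]
Throughout, the level $a$ satisfies either $a>v$, or $a=v=0$ and $\P_x(\sigma_0<\infty)>0$. No other level is reached from above: if $v>0$, then $X$ is a CBI process which stays strictly above $v$, by \cite[Proposition 3]{DFM}. For $x>a$ and $(\lambda,\mu)\in\R^2$ we study
\[
M_{x,a}(\lambda,\mu)=\E_x\big[\exp(-\lambda\sigma_a-\mu I_{\sigma_a});\ \sigma_a<\infty\big]\in(0,\infty].
\]

Let $q=q(\mu)$ be the largest real solution of $\Psi(q)=\mu$, when there is one, and put
\begin{equation}\label{g}
g(z)=\frac1{\Psi(z)-\mu}\exp\Big(\int_{q+1}^z\frac{\Phi(u)+\lambda}{\Psi(u)-\mu}\dd u\Big),\qquad z>q.
\end{equation}
The main theorem of Duhalde, Foucart and Ma \cite{DFM} states that for a CBI process, $\lambda>0$ and $\mu\ge0$,
\begin{equation}\label{old}
M_{x,a}(\lambda,\mu)=\int_q^\infty e^{-xz}g(z)\dd z\Big/\int_q^\infty e^{-az}g(z)\dd z.
\end{equation}
It generalizes formulas of Hadjiev \cite{Had} and Novikov \cite{Nov} for Ornstein--Uhlenbeck processes. Vidmar \cite{Vid} extended \eqref{old} to CBM processes, for $\mu\ge0$ and $\lambda$ in a neighbourhood of infinity. Discrete analogues are in Loeffen, Patie and Wang \cite{LPW}. The integrals in \eqref{old} diverge as soon as $\lambda+\Phi(q)<0$. This is the range that governs exponential moments, and for CBM processes it can meet the positive quadrant.

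For the Gaussian Ornstein--Uhlenbeck process, the link between exponential moments and zeros of special functions is due to Breiman \cite{Bre} and Shepp \cite{She}. Exponential boundedness of passage times is proved in \cite{Nov} for Ornstein--Uhlenbeck processes with jumps, and by Novikov and Kordzakhia \cite{NK} for autoregressive sequences, using martingales continued to small negative exponents. Noba and Yamato \cite{NY} relate the decay parameter of a general process without negative jumps to its scale functions and quasi-stationary laws. Zubkov \cite{Zub} studied the tails of the life periods of discrete branching processes with immigration.

Our aim is to find $M_{x,a}$ on all of $\R^2$. When $q$ exists and $\Phi(q)>-\infty$, write
\[
\rho=\Psi'(q+)\ge0,\qquad \beta=\lambda+\Phi(q),\qquad s=-\beta/\rho\quad(\text{if }\rho>0).
\]

\begin{Def}
The pair $(\lambda,\mu)$ is \emph{admissible} if $q(\mu)$ exists, $\Phi(q)>-\infty$, and one of the following holds:
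\begin{itemize}
\item[(A0)] $\beta\ge0$;
\item[(A1)] $\rho>0$, $0<s\le1$, and either $\Phi'(q+)<\infty$ or $\int_q^{q+1}|\Phi(z)-\Phi(q)|g(z)\dd z<\infty$;
\item[(A2)] $\rho>0$, $s>1$, and $\int_1^\infty u^se^{-qu}(\pi+\nu)(\dd u)<\infty$.
\end{itemize}
\end{Def}

Let $n=0$ in case (A0) and $n=\lceil s\rceil$ otherwise. Define polynomials in $x$ by $P_0=1$ and
\begin{equation}\label{P}
P_{j+1}(x,z)=\big(x(\Psi(z)-\mu)-\Phi(z)+\Phi(q)+j\rho\big)P_j(x,z)-(\Psi(z)-\mu)\,\partial_zP_j(x,z).
\end{equation}
For an admissible pair and $x>v$, set
\begin{equation}\label{f}
f_{\lambda,\mu}(x)=\begin{cases}
\displaystyle\int_q^\infty P_n(x,z)e^{-xz}g(z)\dd z&\text{if }\displaystyle\int_q^{q+1}(z-q)^ng(z)\dd z<\infty,\\[3mm]
\displaystyle e^{-qx}\lim_{z\downarrow q}\frac{P_n(x,z)}{(\Psi(z)-\mu)^n}&\text{otherwise.}
\end{cases}
\end{equation}
If $a=0$, set $f_{\lambda,\mu}(0)=f_{\lambda,\mu}(0+)$. We shall see that these expressions are well defined and finite, and that the second line occurs only when $\beta=-n\rho$.

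\begin{thm}\label{main}
Let $x>a$ and $(\lambda,\mu)\in\R^2$. Then $M_{x,a}(\lambda,\mu)$ is finite if and only if $(\lambda,\mu)$ is admissible and $f_{\lambda,\mu}>0$ on $[a,\infty)$. In that case
\[
\E_x\Big[\exp\Big(-\lambda\sigma_a-\mu\int_0^{\sigma_a}X_t\,\dd t\Big);\ \sigma_a<\infty\Big]=\frac{f_{\lambda,\mu}(x)}{f_{\lambda,\mu}(a)}.
\]
\end{thm}

For $\beta>0$ this is \eqref{old}. Since $M_{x,a}\le1$ when $\lambda,\mu\ge0$, the theorem also gives the transform of every CBM process on the whole positive quadrant.

The second theorem concerns tails. Fix $\alpha_1,\alpha_2\ge0$, not both zero, and let $Z=\alpha_1\sigma_a+\alpha_2I_{\sigma_a}$. Let $\kappa$ be the supremum of those $c\ge0$ for which $(-c\alpha_1,-c\alpha_2)$ is admissible and $f_{-c\alpha_1,-c\alpha_2}>0$ on $[a,\infty)$.

\begin{thm}\label{tails}
Let $x>a$.
\begin{enumerate}
\item[(a)] The number $\kappa$ is finite, the pair $(-\kappa\alpha_1,-\kappa\alpha_2)$ is admissible, and
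\[
\lim_{t\to\infty}t^{-1}\log\P_x(Z>t,\ \sigma_a<\infty)=-\kappa.
\]
\item[(b)] Take $Z=\sigma_a$. If $\kappa>0$, then
\[
\lim_{t\to\infty}e^{\kappa t}\,\P_x(t<\sigma_a<\infty)=C(x):=\frac1\kappa\lim_{\lambda\downarrow-\kappa}(\lambda+\kappa)\frac{f_{\lambda,0}(x)}{f_{\lambda,0}(a)}\in[0,\infty).
\]
If $(\lambda,0)$ is admissible for some $\lambda<-\kappa$, then $\kappa>0$ and $C(x)>0$.
\end{enumerate}
\end{thm}

The third theorem treats CBI processes for which $\sigma_a$ has no exponential moment. By Corollary \ref{regimes}, these are the critical ones, and the subcritical ones for which $\nu$ has no power moment at infinity. Let $z_t$ solve $\dot z_t=-\Psi(z_t)$ with $z_0=1$, and put $h(t)=\exp(-\int_0^t\Phi(z_u)\dd u)$. The transience criterion of \cite[Theorem 2]{DFM} reads $\int_0^\infty h<\infty$, and positive recurrence corresponds to $h(\infty)>0$.

\begin{thm}\label{power}
Let $X$ be such a CBI process, with $\Phi\not\equiv0$, and let $x>a$ and $p>0$. Then $\E_x[\sigma_a^p;\sigma_a<\infty]$ is finite if and only if
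\begin{enumerate}
\item[(a)] $\int_1^\infty t^ph(t)\dd t<\infty$, in the transient case;
\item[(b)] $\int_1^\infty t^{p-1}\big(\int_0^th\big)^{-1}\dd t<\infty$, in the null recurrent case;
\item[(c)] $\int_1^\infty t^{p-1}\Phi(z_t)\dd t<\infty$, in the positive recurrent case.
\end{enumerate}
\end{thm}

We do not claim an asymptotic equivalent of the tail of $\sigma_a$ when $\kappa=0$ or $C(x)=0$.

Section \ref{prel} contains a comparison principle and some basic facts on passage times. Theorem \ref{main} is proved in Section \ref{proofmain}. In Section \ref{sectails} we give some corollaries and prove Theorem \ref{tails}. Section \ref{secpower} proves Theorem \ref{power}, and Section \ref{total} deals with the total population. The letters $c$ and $C$ also denote positive constants that may change from line to line.

\section{Passage below a level.}\label{prel}

Write $A_t=\lambda t+\mu I_t$ and $\tau_\ell=\inf\{t:X_t>\ell\}$. We drop $(\lambda,\mu)$ from the notation when it is fixed. By the strong Markov property and the absence of negative jumps,
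\begin{equation}\label{mult}
M_{x,a}=M_{x,b}M_{b,a}\quad(a<b<x),\qquad M_{x,a}=\E_x[e^{-A_T}M_{X_T,a}]
\end{equation}
for every bounded stopping time $T\le\sigma_a\wedge\tau_\ell$, with $M_{a,a}=1$.

Let $0<b<x$. Let $\varphi\ge0$ be $C^2$ on $[b,\infty)$, with $\varphi(y)\le Ce^{-zy}$ for some $z$ at which $\Psi$ and $\Phi$ are finite. For $T=t\wedge\sigma_b\wedge\tau_\ell$ and $\ell>x$, It\^o's formula gives
\begin{equation}\label{dynkin}
\E_x[e^{-A_T}\varphi(X_T)]=\varphi(x)+\E_x\int_0^Te^{-A_u}\big(L\varphi(X_u)-(\lambda+\mu X_u)\varphi(X_u)\big)\dd u.
\end{equation}

\begin{lem}\label{comp}
Let $\varphi$ be as above.
\begin{enumerate}
\item[(i)] If $L\varphi\le(\lambda+\mu y)\varphi$ on $[b,\infty)$, then $\varphi(b)M_{x,b}\le\varphi(x)$.
\item[(ii)] Suppose that $L\varphi\ge(\lambda+\mu y)\varphi$ on $[b,\infty)$. Let $H$ be finite and locally bounded away from $0$ on $[b,\infty)$, with $\varphi=o(H)$ at infinity. Suppose that for some $\lambda_0<\lambda$ and $\mu_0\le\mu$ we have $\E_x[e^{-\lambda_0T-\mu_0I_T}H(X_T)]\le H(x)$ for all $T$ as in \eqref{dynkin}. Then $\varphi(b)M_{x,b}\ge\varphi(x)$.
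\end{enumerate}
\end{lem}

\begin{proof}
For (i), restrict the left side of \eqref{dynkin} to $\{T=\sigma_b\}$ and let $t,\ell\to\infty$. For (ii), split it according to the value of $T$ to get
\[
\varphi(x)\le\varphi(b)M_{x,b}+H(x)\Big(\sup_{[\ell,\infty)}\frac\varphi H+e^{-(\lambda-\lambda_0)t}\sup_{[b,\infty)}\frac\varphi H\Big),
\]
and let $t,\ell\to\infty$.
\end{proof}

In particular, for $b>0$,
\begin{equation}\label{upper}
M_{x,b}(\lambda,\mu)\le e^{-z(x-b)}\qquad\text{if }\mu\ge\Psi(z)\text{ and }\lambda\ge-\Phi(z).
\end{equation}
The next lemma uses the invariant function of \cite{DFM,Vid}. We give the proof because $\lambda$, $\mu$ and $q$ may now be negative.

\begin{lem}\label{base}
Suppose that $q$ exists and $\beta>0$. Then $f=f_{\lambda,\mu}$ is finite and positive on $(v,\infty)$, it satisfies $Lf=(\lambda+\mu y)f$, and $M_{x,b}=f(x)/f(b)$ for $x>b>v$.
\end{lem}

\begin{proof}
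Put $E=(\Psi-\mu)g$, so that $E'=(\Phi+\lambda)g$. Near $q$ we have $\Phi+\lambda\ge\beta/2$ and $\Psi(z)-\mu\le C(z-q)$. Hence $E(q+)=0$, and $g\le2E'/\beta$ is integrable at $q$. For $y>v$, the function $e^{-yz}E(z)$ decays exponentially as $z\to\infty$. So $f$ is smooth and $f(y)=o(e^{-qy})$. By Fubini's theorem,
\[
Lf(y)-(\lambda+\mu y)f(y)=-\int_q^\infty\partial_z\big(e^{-yz}E(z)\big)\dd z=0.
\]
Apply both parts of Lemma \ref{comp}, with $H(y)=e^{-qy}$ and $(\lambda_0,\mu_0)=(-\Phi(q),\mu)$. The hypothesis on $H$ follows from \eqref{dynkin}.
\end{proof}

Every level above $v$ is therefore reached with positive probability, and all the factors in \eqref{mult} are positive.

\begin{lem}\label{basic}
Let $(\lambda,\mu)\in\R^2$.
\begin{enumerate}
\item[(i)] As $b\downarrow a$, we have $\sigma_a\to0$ in $\P_b$-probability, and $M_{x,b}\to M_{x,a}$.
\item[(ii)] $\P_x(\tau_\ell<\sigma_b)>0$ whenever $0<b<x<\ell$.
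\item[(iii)] Suppose that $M_{x,a}<\infty$ for some $x>a$. Then $H(y):=M_{y,a}$ is finite for all $y\ge a$, and $H(y)\ge ce^{-Cy}$. Moreover, if $H(y)\ge cy^pe^{-zy}$ for large $y$, then $\int_1^\infty u^pe^{-zu}(\pi+\nu)(\dd u)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By quasi-left-continuity, $\sigma_b\uparrow\sigma_a$. So $M_{x,b}(1,1)\to M_{x,a}(1,1)>0$, and $M_{b,a}(1,1)\to1$ by \eqref{mult}. Thus $\sigma_a+I_{\sigma_a}\to0$ in $\P_b$-probability, and $\liminf M_{b,a}(\lambda,\mu)\ge1$. By \eqref{mult}, $M_{x,a}\ge\limsup M_{x,b}$. Fatou's lemma gives $M_{x,a}\le\liminf M_{x,b}$.

(ii) If $\pi+\nu$ has unbounded support, one jump suffices. Otherwise $(y\Psi(z)-\Phi(z))/|z|\to\infty$ as $z\to-\infty$, for each $y>0$, since $X$ is not deterministic. Choose $z<0$ such that $\varphi(y)=e^{-zy}$ satisfies $L\varphi\ge1$ on $[b,\ell]$. As the jumps are bounded, \eqref{dynkin} with $\lambda=\mu=0$ shows that $\sigma_b\wedge\tau_\ell$ is finite and that $\E_x\varphi(X_{\sigma_b\wedge\tau_\ell})\ge\varphi(x)>\varphi(b)$.

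(iii) By (ii) and the strong Markov property at $\tau_\ell$, the function $H$ is finite at some point of $[\ell,\infty)$. By \eqref{mult} it is finite on $[a,\ell]$, and $\ell$ is arbitrary. Increasing $\lambda$ and $\mu$ decreases $H$. So the lower bound follows from Lemma \ref{base}, from (i), and from $f(y)\ge e^{-(q+1)y}\int_q^{q+1}g$.

Finally take $a<b<x<\ell$ and $T=1\wedge\sigma_b\wedge\tau_\ell$. Then $e^{-A_T}\ge c$, and a jump larger than $\ell$ in $(0,T]$ can only occur at time $T$. By \eqref{mult} and the compensation formula,
\[
H(x)\ge c\,\E_x\int_0^T\dd t\int_\ell^\infty H(X_t+u)(X_t\pi+\nu)(\dd u).
\]
Here $X_t\in[b,\ell]$ and $\E_xT>0$, which proves the last assertion.
\end{proof}

When $a=0$, part (i) extends the formula of Lemma \ref{base} to $b=0$, with $f(0+)<\infty$. Since $g(z)$ increases with $\lambda$ for $z>q+1$, it follows that
\begin{equation}\label{zero}
\int_{q+1}^\infty e^{-az}g(z)\dd z<\infty\qquad\text{for every }\lambda\in\R.
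\end{equation}
For $a>v$ this is clear.

\section{Proof of Theorem \ref{main}.}\label{proofmain}

The case $\beta>0$ has just been treated. For $\beta=0$, let $\beta\downarrow0$ with $\mu$ fixed. Then $M_{x,a}$ converges by monotonicity, while $g$ increases on $(q,q+1)$ and decreases on $(q+1,\infty)$. If the limiting $g$ is integrable at $q$, we obtain the first line of \eqref{f}. Otherwise the normalized measures $e^{-az}g(z)\dd z$ converge weakly to $\delta_q$, and $M_{x,a}=e^{-q(x-a)}$. This settles case (A0).

It remains to show that admissibility is necessary, and to treat (A1) and (A2).

\subsection{Admissibility is necessary.}

In this subsection we assume that $M_{x,a}(\lambda,\mu)<\infty$. Put $H(y)=M_{y,a}(\lambda,\mu)$ and
\[
z_*=\inf\{z:e^{-zy}=o(H(y))\text{ as }y\to\infty\}.
\]
By Lemma \ref{basic}(iii), $z_*<\infty$, and $\Psi$ and $\Phi$ are finite on $(z_*,\infty)$. Lemma \ref{comp}(ii) and \eqref{mult} give the following. If $z>z_*$, $\lambda_1>\lambda$, $\Psi(z)\ge\mu_1\ge\mu$ and $b>a$, then
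\begin{equation}\label{lower}
b(\Psi(z)-\mu_1)\ge\Phi(z)+\lambda_1\quad\Longrightarrow\quad M_{y,b}(\lambda_1,\mu_1)\ge e^{-z(y-b)}\ \text{ for all }y>b.
\end{equation}

\begin{lem}\label{root}
The root $q(\mu)$ exists and $\Phi(q)>-\infty$.
\end{lem}

\begin{proof}
Suppose that $\Psi(z)>\mu$ for all real $z\ge z_*$. If $z_*=-\infty$, this forces $\Psi$ to be non-linear, so that $\Psi(z)/|z|\to\infty$ as $z\to-\infty$. In all cases there are $\mu_1>\mu$ and $c>0$ such that $\Psi(z)-\mu_1\ge c(1+|z|)$ for $z>z_*$. By concavity, $\Phi(z)\le C(1+|z|)$. So \eqref{lower} applies with $\lambda_1=\lambda+1$ and one $b$ for all $z>z_*$. Since $M_{y,b}(\lambda_1,\mu_1)$ is finite, letting $z\downarrow z_*$ shows that $z_*$ is finite and that $M_{y,b}(\lambda_1,\mu_1)\ge e^{-z_*(y-b)}$.

Let $(\lambda_j,\mu_j)=(\lambda+j,\mu+j(\mu_1-\mu))$. For large $j$, \eqref{upper} gives $M_{y,b}(\lambda_j,\mu_j)\le e^{-(z_*+1)(y-b)}$. By H\"older's inequality,
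\[
e^{-z_*(y-b)}\le M_{y,b}(\lambda,\mu)^{1-1/j}\,e^{-(z_*+1)(y-b)/j}.
\]
Hence $H(y)\ge c\exp(-(z_*-\frac1{j-1})y)$ for $y>b$, contradicting the definition of $z_*$.

So $\Psi(z)\le\mu$ for some real $z\ge z_*$. Thus $q$ exists and $q\ge z_*$. Suppose that $\Phi(q)=-\infty$. Then $\Phi(z)\to-\infty$ as $z\downarrow q$. Applying \eqref{lower} with $\mu_1=\mu$ and letting $z\downarrow q$, we get $H(y)\ge ce^{-qy}$ for large $y$. Lemma \ref{basic}(iii) then gives $\Phi(q)>-\infty$, a contradiction.
\end{proof}

We now fix some notation for any $\mu$ such that $q$ exists and $\Phi(q)>-\infty$. For $z>0$ put
\[
\psi(z)=\Psi(q+z)-\mu,\qquad\phi(z)=\Phi(q+z)-\Phi(q),\qquad J(z)=\int_1^z\frac{\phi(u)}{\psi(u)}\dd u.
\]
These are mechanisms with L\'evy measures $e^{-qu}\pi(\dd u)$ and $e^{-qu}\nu(\dd u)$, and $\psi(z)\ge\rho z$. Let $z_t$, $t\in(t_-,\infty)$, be the maximal solution of $\dot z_t=-\psi(z_t)$ with $z_0=1$. It decreases from $\infty$ to $0$. Define
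\[
h_y(t)=e^{-yz_t+J(z_t)}\un_{\{t>t_-\}},\qquad G_{y,b}(\dd t)=e^{q(y-b)}\,\E_y\big[e^{\Phi(q)\sigma_b-\mu I_{\sigma_b}};\ \sigma_b\in\dd t\big].
\]
The measure $G_{y,b}$ on $[0,\infty)$ has mass at most $1$, and $\int e^{-\beta t}G_{y,b}(\dd t)=e^{q(y-b)}M_{y,b}$. For $\beta>0$, a change of variable gives $e^{qy}f(y)=\int_\R e^{-\beta t}h_y(t)\dd t$. Therefore
\begin{equation}\label{conv}
h_y=G_{y,b}*h_b\quad\text{a.e.},\qquad y>b\ge a.
\end{equation}
For $b>v$, the function $h_b$ is $C^1$ on $\R$, with $h_b'=(b\psi-\phi)(z_t)h_b$ on $(t_-,\infty)$. Both $h_b$ and $h_b'$ are bounded and integrable on left half-lines. Then \eqref{conv} holds everywhere, and by Fubini's theorem
\begin{equation}\label{conv2}
h_b(t)-h_y(t)=\int_0^\infty h_b'(t-u)\overline G(u)\dd u,\qquad\overline G(u):=1-G_{y,b}([0,u]).
\end{equation}
When $\rho>0$, we also put $w(z)=\exp(\rho\int_1^z\dd u/\psi(u))$. Thus
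\begin{equation}\label{w}
w(z_t)=e^{-\rho t},\qquad g(q+z)=\frac{w(z)^{-s}e^{J(z)}}{\psi(z)},\qquad w(z)\ge z\text{ on }(0,1],\quad w(z)\le z\text{ on }[1,\infty).
\end{equation}
In that case $J$ is bounded above near $0$, because $\phi(z)\ge-Cz$ there.

\begin{lem}\label{nec}
The pair $(\lambda,\mu)$ is admissible.
\end{lem}

\begin{proof}
We may assume $\beta<0$. Fix $y>b>a$ and $\epsilon\in(0,|\beta|)$. The measure $G=G_{y,b}$ integrates $e^{|\beta|u}$.

\emph{Step 1: $G$ is a probability.} Since $h_b'/h_b\to0$ at $+\infty$, the function $e^{\epsilon t}h_b(t)$ is eventually increasing. Hence $h_b(t-u)\le Ce^{\epsilon u}h_b(t)$ for $t,u\ge0$. Moreover $h_b(t-u)/h_b(t)\to1$ and $h_y(t)/h_b(t)\to1$ as $t\to\infty$. Divide \eqref{conv} by $h_b(t)$ and use dominated convergence.

\emph{Step 2: $\rho>0$.} Suppose that $\rho=0$. Then the logarithmic derivative of $z_th_b(t)$ also tends to $0$. Since $b\psi(z)-\phi(z)\le Cz$ on $(0,1]$, we obtain in the same way
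\[
\frac{h_b'(t-u)}{z_th_b(t)}\le Ce^{\epsilon u}\quad(t,u\ge0),\qquad\lim_{t\to\infty}\frac{h_b'(t-u)}{z_th_b(t)}=-\phi'(0+)\in[-\infty,\infty).
\]
Divide \eqref{conv2} by $z_th_b(t)$. Fatou's lemma gives $y-b\le-\phi'(0+)\int uG(\dd u)$. So $\phi'(0+)<0$. By Jensen's inequality, $M_{y,b}\ge e^{-(q-\delta)(y-b)}$ for all $y>b$, where $\delta=\beta/\phi'(0+)>0$. Thus $z_*<q$.

Pick $z\in(z_*,q)$. As $\Psi'(q)=0$, the function $\Psi$ is not linear. It is therefore strictly convex, and $\Psi(z)>\mu$. For $b$ large, \eqref{lower} and \eqref{upper} give
\[
e^{-z(y-b)}\le M_{y,b}(-\Phi(q),\mu)\le e^{-q(y-b)},\qquad y>b,
\]
which is impossible.

\emph{Step 3: the case $s\le1$.} We may assume $\phi'(0+)=\infty$. Then $\phi-b\psi\ge\phi/2>0$ near $0$, so $h_b'(t)<0$ for large $t$. The left side of \eqref{conv2} is non-negative, hence $(h_b')_-*\overline G\le(h_b')_+*\overline G$. Multiply by $e^{|\beta|t}$ and integrate. The right side is finite, and $\int_0^\infty e^{|\beta|u}\overline G(u)\dd u>0$. Therefore $\int e^{|\beta|t}(h_b')_-\dd t<\infty$. In the variable $z=z_t$, this gives $\int_0^1|\phi(z)|g(q+z)\dd z<\infty$, which is (A1).

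\emph{Step 4: the case $s>1$.} By Step 1 and the Cauchy--Schwarz inequality,
\[
e^{q(y-b)}M_{y,b}\ge\Big(\int e^{-s\rho t}G(\dd t)\Big)^{-1}=c\,\Big(\int_0^\infty w(z)^se^{-yz+J(z)}\frac{\dd z}{\psi(z)}\Big)^{-1},
\]
where $c$ does not depend on $y$. If $w(z)\le Cz^\omega$ near $0$, the right side is at least $cy^{s\omega}$ for large $y$. Lemma \ref{basic}(iii) then gives $\int_1^\infty u^{s\omega}e^{-qu}(\pi+\nu)(\dd u)<\infty$. Every $\omega\in(0,1)$ is allowed, since $\psi(z)/z\to\rho$. Taking $s\omega\in(1,2)$ we find $\psi(z)=\rho z+O(z^{s\omega})$, so that $w(z)\le Cz$. Thus $\omega=1$ is also allowed, and (A2) holds.
\end{proof}

\subsection{Continuation of the invariant functions.}

The next lemma rests on the classical continuation of a Mellin transform by integration by parts. The point is to carry it out up to and including the exponent $s$.

\begin{lem}\label{key}
Assume (A1) or (A2). There is a real function $F_r(y)$ on $[-1,s]\times[a,\infty)$ with the following properties.
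\begin{enumerate}
\item[(F1)] It is jointly continuous, and real-analytic in $r\in(-1,s)$.
\item[(F2)] For $r<0$, $F_r$ is a positive multiple of $y\mapsto\int_\R e^{r\rho t}h_y(t)\dd t$. The function $f_{\lambda,\mu}$ is well defined, and $F_s$ is a positive multiple of $y\mapsto e^{qy}f_{\lambda,\mu}(y)$.
\item[(F3)] There is $y_1$ such that $F_r(y)>0$ for all $r\in[-1,s]$ and $y\ge y_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work with $y>v$. All integrands below then decay exponentially as $z\to\infty$, and there are no boundary terms at that end. We shall use the following remark. If $\phi'(0+)<\infty$ and $m=\phi'(0+)/\rho$, then convexity gives
\begin{equation}\label{pos}
y-J'(z)>0\qquad\text{for all }z>0\text{ and }y>\max(m,0).
\end{equation}

\emph{Case (A1).} If $\phi'(0+)<\infty$, then $J'$ is bounded near $0$. Otherwise $J'\to\infty$ at $0$, and $w^{-s}e^JJ'$ is integrable there. The function $w^{-s}e^J$ has logarithmic derivative $(\phi-s\rho)/\psi$, so it is decreasing near $0$ and hence bounded below. It follows that $J'$ is integrable, and then that $w^{-s}(1+|J'|)$ is integrable at $0$. In both situations $J(0+)$ is finite, and $zg(q+z)\asymp w(z)^{-s}$ near $0$.

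Whenever $c_r:=\int_0^1w(z)^{-r}\dd z$ is finite, put
\[
F_r(y)=\frac1{c_r}\int_0^\infty w(z)^{-r}(y-J'(z))e^{-yz+J(z)}\dd z.
\]
By \eqref{w}, this covers all $r\le s$, except when $r=s=1$ and $c_1=\infty$. In that case $\phi'(0+)<\infty$. The probability measures $c_r^{-1}w^{-r}\dd z$ on $(0,1)$ converge to $\delta_0$ as $r\uparrow1$, and we set $F_1(y)=e^{J(0+)}(y-m)$.

Property (F1) follows by dominated convergence. The first part of (F2) is one integration by parts, and the second follows from $P_1(y,q+z)=y\psi(z)-\phi(z)$. If $\phi'(0+)<\infty$, (F3) follows from \eqref{pos}. Otherwise, for all $r\in[0,s]$,
\[
c_rF_r(y)\ge y\int_0^1e^{-yz+J(z)}\dd z-\int_0^\infty\max(w(z)^{-s},1)|J'(z)|e^{-yz+J(z)}\dd z.
\]
The right side tends to $e^{J(0+)}>0$ as $y\to\infty$.

\emph{Case (A2): regularity.} Here $n\ge2$. Let $\mathcal C_0$ be the set of smooth functions $\varphi$ on $(0,1]$ such that $\int_0^1z^{n-s-1}|\varphi(z)|\dd z<\infty$ if $s<n$, and such that $\varphi(0+)$ exists and is finite if $s=n$. Let $\mathcal C_j=\{\varphi:\varphi^{(j)}\in\mathcal C_0\}$.

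Elements of $\mathcal C_0$ are integrable. So the derivatives of order less than $j$ of an element of $\mathcal C_j$ have finite limits at $0$. Consequently, for $j\ge1$, $\mathcal C_j$ is an algebra, it is stable under composition with smooth functions, and multiplication by its elements preserves $\mathcal C_{j-1}$. Moreover, if $\varphi\in\mathcal C_j$ and $\varphi(0+)=0$, then $\varphi(z)/z\in\mathcal C_{j-1}$. Indeed, the derivative of order $j-1$ of this quotient is $\int_0^1t^{j-1}\varphi^{(j)}(tz)\dd t$, and $\int_0^1t^{j-1-(n-s)}\dd t<\infty$.

Condition (A2) gives $\psi,\phi\in\mathcal C_n$. For $s<n$ this uses $\int_0^1z^{n-s-1}u^ne^{-zu}\dd z\le C\min(u^n,u^s)$. Hence $z/\psi\in\mathcal C_{n-1}$, and
\[
J'=\frac\phi z\cdot\frac z\psi\in\mathcal C_{n-1},\qquad(\log w')'=\frac{\rho-\psi'}z\cdot\frac z\psi\in\mathcal C_{n-2}.
\]
So $J\in\mathcal C_n$, the functions $w'$ and $1/w'$ belong to $\mathcal C_{n-1}$, and $w(z)\asymp z$ near $0$.

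From now on we use $w$ as the variable, ranging over $(0,w(\infty))$. Let $\zeta(w)$ be the inverse function and $\tilde J=J\circ\zeta$. Since $\partial_w=(1/w')\partial_z$, both $\zeta$ and $\tilde J$ belong to $\mathcal C_n$, and $\zeta'(0+)>0$. Hence $K_y(w):=\exp(-y\zeta(w)+\tilde J(w))$ belongs to $\mathcal C_n$.

\emph{Case (A2): construction.} For $r\le s$ with $r<n$, put
\[
F_r(y)=\frac{(-1)^n}{\Gamma(n-r)}\int_0^{w(\infty)}w^{n-r-1}K_y^{(n)}(w)\dd w.
\]
If $s=n$, put $F_n(y)=(-1)^nK_y^{(n)}(0+)$. Then (F1) holds; at $r=s=n$ we use that $w^{n-r-1}\dd w/\Gamma(n-r)$ converges weakly to $\delta_0$ on $[0,1]$. Integrating by parts,
\begin{equation}\label{parts}
F_r(y)=\frac{-1}{\Gamma(1-r)}\int w^{-r}K_y'(w)\dd w\quad(r<1),\qquad F_r(y)=\frac1{\Gamma(-r)}\int w^{-r-1}K_y(w)\dd w\quad(r<0).
\end{equation}
The second formula is the first part of (F2). Since $\psi\,\partial_z=\rho w\,\partial_w$, induction on $j$ and \eqref{P} give
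\[
(-\rho w)^jK_y^{(j)}(w)=P_j(y,q+z)e^{-yz+J(z)},\qquad w=w(z).
\]
Also $z^ng(q+z)\asymp z^{n-s-1}$, so the first line of \eqref{f} applies exactly when $s<n$. This proves the second part of (F2).

For $r<1$, (F3) follows from \eqref{pos} and \eqref{parts}. For $y\ge1$ and $w\le1$, expanding the derivative gives
\[
(-1)^nK_y^{(n)}(w)\ge K_y(w)\big(cy^n-Cy^{n-1}-Cy\,\eta(w)\big),\qquad\eta=|\zeta^{(n)}|+|\tilde J^{(n)}|.
\]
If $s=n$, then $\eta$ is bounded and can be absorbed in the term $Cy^{n-1}$; in particular $F_n(y)>0$ for large $y$. We have $K_y(w)\ge c$ for $w\le1/y$, and $K_y(w)\le Ce^{-cyw}$ for $w\le1$. So, for large $y$ and uniformly in $r\in[1,s]$ with $r<n$,
\[
\int_0^1w^{n-r-1}(-1)^nK_y^{(n)}(w)\dd w\ge cy^r-Cy\,\un_{\{s<n\}}\int_0^1w^{n-s-1}\eta(w)e^{-cyw}\dd w\ge cy-o(y).
\]
The integral over $w>1$ tends to $0$ uniformly in $r$. This proves (F3).

\emph{The level $a=0$.} In both cases, undo the integrations by parts on the range $z>1$ only. This produces boundary terms at $z=1$, which are entire in $r$ and $y$. It leaves a polynomial in $r$ times $\int_1^\infty w^{-r}e^{-yz+J}\dd z/\psi$. By \eqref{zero}, this integral is jointly continuous for $y\ge0$ and entire in $r$. Hence (F1) and (F2) extend to $y=0$.
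\end{proof}

\subsection{End of the proof.}

Assume (A1) or (A2). For $y>b\ge a$, put $\widehat G_{y,b}(r)=\int e^{r\rho t}G_{y,b}(\dd t)$, so that $\widehat G_{y,b}(s)=e^{q(y-b)}M_{y,b}$. By \eqref{conv} and (F2),
\begin{equation}\label{ident}
F_r(y)=\widehat G_{y,b}(r)F_r(b),\qquad-1\le r<0.
\end{equation}
Let $\mathcal B$ be the set of $b\ge a$ such that $M_{y,b}<\infty$ for one, hence all, $y>b$. We claim that
\begin{equation}\label{B}
b\in\mathcal B\iff F_r(b)>0\text{ for all }r\in[-1,s].
\end{equation}

If $b\in\mathcal B$, then \eqref{ident} extends to $r\in[-1,s]$ by (F1). Taking $y$ large and using (F3), we get $F_r(b)>0$. Then \eqref{ident} at $r=s$ shows that $f_{\lambda,\mu}>0$ on $[b,\infty)$ and that
\begin{equation}\label{final}
M_{y,b}=f_{\lambda,\mu}(y)/f_{\lambda,\mu}(b).
\end{equation}

For the converse, recall Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}: the Laplace transform of a positive measure is singular at its abscissa of convergence, if that abscissa is finite. If $F_r(b)>0$ on $[-1,s]$, then $F_r(y)/F_r(b)$ is analytic on $(-1,s)$. So $\widehat G_{y,b}(r)$ is finite and equal to this ratio for all $r<s$. Monotone convergence gives $\widehat G_{y,b}(s)<\infty$, and \eqref{B} is proved.

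It remains to show that $a\in\mathcal B$ when $f_{\lambda,\mu}>0$ on $[a,\infty)$. By \eqref{B} and (F3), $\mathcal B$ is not empty, and by \eqref{mult} it is a half-line. Let $b_0=\inf\mathcal B$. Letting $b\downarrow b_0$ in \eqref{final} and using Lemma \ref{basic}(i), we get $M_{y,b_0}=f_{\lambda,\mu}(y)/f_{\lambda,\mu}(b_0)<\infty$. So $b_0\in\mathcal B$. By \eqref{B} and (F1), $\mathcal B$ is open in $[a,\infty)$. Hence $b_0=a$. Together with Lemmas \ref{root} and \ref{nec}, this proves Theorem \ref{main}.\qed

\section{Exponential moments and tails of the hitting times.}\label{sectails}

\subsection{Consequences of Theorems \ref{main} and \ref{tails}.}

In this subsection $\mu=0$, and $\kappa$ is the rate attached to $Z=\sigma_a$. Let
\[
S=\Big\{s>0:\int_1^\infty u^s(\pi+\nu)(\dd u)<\infty\Big\}.
\]

\begin{cor}\label{sub}
Let $X$ be subcritical, with $\rho=\Psi'(0+)$ and $\int_1^\infty u\log u\,\pi(\dd u)<\infty$. For $s>0$, the moment $\E_x[e^{s\rho\sigma_a};\sigma_a<\infty]$ is finite if and only if $s\in S$ and $f_{-s\rho,0}$ has no zero in $[a,\infty)$. For an integer $n\in S$, the function $f_{-n\rho,0}$ is a monic polynomial of degree $n$. In particular, if $m=\Phi'(0+)/\rho$ is finite,
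\[
\E_x[e^{\rho\sigma_a};\sigma_a<\infty]=\frac{x-m}{a-m}\quad\text{for }a>m,
\]
and this moment is infinite for $a\le m$.
\end{cor}

\begin{proof}
The assumption on $\pi$ gives $\int_0^1(\Psi(z)-\rho z)z^{-2}\dd z<\infty$, so $w(z)\asymp z$ near $0$. If (A1) holds or $s\in S$, then $J$ is bounded near $0$, and $g(z)\asymp z^{-1-s}$. For $s<1$, the integral $\int_0^1|\Phi(z)|z^{-1-s}\dd z$ is finite exactly when $s\in S$. For $s=1$, it diverges if $\Phi'(0+)=\infty$. So $(-s\rho,0)$ is admissible if and only if $s\in S$, and for integer $s$ the second line of \eqref{f} applies. Finally, $f_{-s\rho,0}$ is continuous and is positive at infinity by (F3).
\end{proof}

\begin{rem}
Up to normalization, these polynomials are the Sheffer eigenfunctions of the CBI semigroup studied by Ogura \cite{Ogu} and by Chazal, Loeffen and Patie \cite{CLP}.

The condition on $\pi$ cannot be dropped. If $\Phi\equiv0$ and $\int_0^1\dd z/w(z)<\infty$, then $f_{-\rho,0}(x)=x\int_0^\infty e^{-xz}\dd z/w(z)$. For $a>0$ we then have $\E_x[e^{\rho\sigma_a}]<x/a$. This is the situation in which the process conditioned on non-extinction is transient; compare \cite[Corollary 9]{DFM}.
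\end{rem}

\begin{cor}\label{regimes}
We have $\kappa=0$ if and only if $X$ is critical, or $X$ is subcritical and $S$ is empty. We have
\[
\P_x(t<\sigma_a<\infty)\sim C(x)e^{-\kappa t}\qquad\text{with }\kappa>0\text{ and }0<C(x)<\infty
\]
for every supercritical process, and for every process as in Corollary \ref{sub} for which $S$ is open and non-empty.
\end{cor}

\begin{proof}
In the critical case no negative $\lambda$ is admissible, so $\kappa=0$. In the subcritical case, for $\lambda=-s\rho<0$, we have $cz^{-1-s/2}\le g(z)\le Cz^{-1-s}$ near $0$. Hence some negative $\lambda$ is admissible if and only if $S\ne\emptyset$. By Theorem \ref{tails}(b), this is equivalent to $\kappa>0$. In the supercritical case $q>0$ and $\rho>0$, so every $\lambda$ is admissible.

In both situations of the second statement, the set of admissible $\lambda$ is open. It contains $-\kappa$ by Theorem \ref{tails}(a), so the last assertion of Theorem \ref{tails}(b) applies.
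\end{proof}

\begin{Example}
Let $\Psi(z)=\rho z+cz^\alpha$ and $\Phi(z)=\gamma_0z$, with $\rho,c,\gamma_0>0$ and $1<\alpha<2$. Then $S=(0,\alpha)$. Although the jumps are heavy-tailed, $\P_x(\sigma_a>t)\sim C(x)e^{-\kappa t}$ for every $a>0$, and $0<\kappa<\alpha\rho$.
\end{Example}

\subsection{Proof of Theorem \ref{tails}.}

By Theorem \ref{main}, $\kappa$ is the abscissa of convergence of $\E_x[e^{cZ};\sigma_a<\infty]$, for every $x>a$. For a measure $B$ on $[0,\infty)$, write $\widehat B(c)=\int e^{ct}B(\dd t)$ and $\|B\|$ for its mass.

\medskip\noindent\textit{\textbf{Regeneration.}}
Take $a<b<\ell<x$, and let $T$ be the first return to $b$ after $\tau_\ell$. Under $\P_b$, consider three measures:
\begin{itemize}
\item $N$, the law of $Z$ on $\{\sigma_a<\infty\}$;
\item $D$, the law of $Z$ on $\{\sigma_a<\tau_\ell\}$;
\item $B$, the law of $\alpha_1T+\alpha_2I_T$ on $\{\tau_\ell<\sigma_a,\ T<\infty\}$.
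\end{itemize}
By the strong Markov property, $N=\sum_{j\ge0}B^{*j}*D$. Thus $D\ne0$ and $\|B\|<1$. By Lemma \ref{basic}(ii), $B\ne0$, and $B$ has no atom at $0$. So $\widehat B(c)\to\infty$ as $c\to\infty$, and $\kappa<\infty$.

By Lemma \ref{basic}(i), $\sup_{y\in(a,\ell]}\P_y(\sigma_a>1)\to0$ as $\ell\downarrow a$. By the Markov property, we can therefore choose $\ell$ so close to $a$ that $\widehat D(\kappa+1)<\infty$. It follows that $\widehat B(\kappa)\le1$, and that $\widehat B(c)>1$ for $c>\kappa$. The law of the descent from $\ell$ to $b$ is a convolution factor of $B$. Hence, by Lemma \ref{basic}(iii),
\begin{equation}\label{above}
M_{x,b}(-\kappa\alpha_1,-\kappa\alpha_2)<\infty.
\end{equation}
By Theorem \ref{main}, the pair $(-\kappa\alpha_1,-\kappa\alpha_2)$ is admissible.

\medskip\noindent\textit{\textbf{Proof of (a).}}
The upper bound is Markov's inequality. For $c>\kappa$, choose $R$ and $c'\in(0,c)$ such that $e^{c't}\un_{[0,R]}(t)B(\dd t)$ is a probability. Its renewal measure gives mass at least $1$ to every interval $(t,t+R]$ with $t\ge0$. Hence
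\[
\P_x(Z>t,\ \sigma_a<\infty)\ge\P_x(\sigma_b<\infty)\,\|D\|\,e^{-c'(t+R)}.
\]
Since $c>\kappa$ is arbitrary, this gives the lower bound.

\medskip\noindent\textit{\textbf{Non-arithmeticity.}}
Now let $Z=\sigma_a$, and suppose that $B$ is carried by $d\mathbb Z$ for some $d>0$. For $y\in(b,\ell]$, the $\P_y$-law of $\sigma_b$ on $\{\sigma_b<\infty\}$ is a convolution factor of $B$. It is therefore carried by a translate of $d\mathbb Z$.

Take $\lambda$ with $\beta>0$, and put $\xi=2\pi/d$, $f=f_{\lambda,0}$ and $\chi=f_{\lambda+i\xi,0}/f$. Here $f_{\lambda+i\xi,0}(y)=\int_q^\infty e^{-yz}g(z)\dd z$, with $\lambda+i\xi$ in place of $\lambda$ in \eqref{g}. By \eqref{conv}, $|\chi|$ is constant on $(b,\ell]$. By analyticity it is constant on $(v,\infty)$. The computation in Lemma \ref{base} gives $L(f\chi)-\chi Lf=i\xi f\chi$. Multiplying by $\overline\chi$ and taking real parts, we find
\[
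(\varsigma y+\varsigma_0)f(y)|\chi'(y)|^2+\frac12\int_0^\infty f(y+u)|\chi(y+u)-\chi(y)|^2(y\pi+\nu)(\dd u)=0.
\]
As $X$ is not deterministic, $\chi$ is constant or periodic.

On the other hand, $\chi(y)$ is the mean of $\exp(i\xi\int_{q+1}^z\dd u/\Psi(u))$ under the probability $p_y(\dd z)=e^{-yz}g(z)\dd z/f(y)$. So $|\chi'(y)|\le2\int(z-q)p_y(\dd z)\to0$ as $y\to\infty$, and $\chi$ is constant. By injectivity of the Laplace transform, $\exp(i\xi\int_{q+1}^z\dd u/\Psi(u))$ is constant in $z$, which is false. Hence $B$ is non-arithmetic.

\medskip\noindent\textit{\textbf{Proof of (b).}}
Suppose that $\kappa>0$. If $\widehat B(\kappa)<1$, then $M_{x,a}(-\kappa,0)<\infty$ and both limits are $0$. Suppose now that $\widehat B(\kappa)=1$. The function $Q(t)=N((t,\infty))$ satisfies
\[
Q(t)=D((t,\infty))+\|N\|\,B((t,\infty))+\int_{[0,t]}Q(t-u)B(\dd u),\qquad t\ge0.
\]
After multiplication by $e^{\kappa t}$, this is a proper non-arithmetic renewal equation. Its forcing term is integrable and is an exponential times a monotone function, so it is directly Riemann integrable. By the key renewal theorem \cite[Section XI.1]{Fel}, $e^{\kappa t}Q(t)$ has a finite limit, which is $0$ if the mean is infinite.

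Next, $\P_x(t<\sigma_a<\infty)=\E_x[Q(t-\sigma_b);\sigma_b<\infty]$, and $e^{\kappa t}Q(t)$ is bounded on $\R$. By \eqref{above} and dominated convergence, $e^{\kappa t}\P_x(t<\sigma_a<\infty)$ has a finite limit $C(x)$. Integrating, we get $(\lambda+\kappa)M_{x,a}(\lambda,0)\to\kappa C(x)$ as $\lambda\downarrow-\kappa$, which identifies the limit.

Finally, let $(\lambda,0)$ be admissible with $\lambda<-\kappa$. By case (A0), $\kappa\ge\Phi(q)$, so Lemma \ref{key} applies to $(\lambda,0)$. The ratio $F_r(x)/F_r(a)$ continues $M_{x,a}(\cdot,0)$ meromorphically to a neighbourhood of $-\kappa$. By Landau's theorem, $-\kappa$ is a pole. Since $M_{x,a}(0,0)\le1$, this forces $\kappa>0$. It also gives $C(x)\ne0$.\qed

\section{Power moments of the hitting times.}\label{secpower}

We prove Theorem \ref{power}. Here $\mu=q=0$, the measure $G=G_{x,a}$ is the law of $\sigma_a$ on $\{\sigma_a<\infty\}$, and $h_y(t)=e^{-yz_t}h(t)$ for $t\ge0$. The assumptions imply that $\Phi(z)/\Psi(z)\to\infty$ as $z\to0$, and that $\Phi(z)\ge cz$ near $0$. Hence, for large $t$,
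\begin{equation}\label{asy}
-h_a'(t)\asymp\Phi(z_t)h(t)=-h'(t),\qquad0\le h_a(t)-h_x(t)\le C\Phi(z_t)h(t).
\end{equation}
By \eqref{zero}, $\int_{-\infty}^0e^{c|t|}h_a(t)\dd t<\infty$ for all $c$. In particular, $h_a-h_x$ is integrable on $\R$. We shall use the following elementary inequality, valid for $p,\epsilon,R>0$ and $u,u'\in\R$:
\begin{equation}\label{elem}
((u+u')_+\wedge R)^p\le(1+\epsilon)(u_+\wedge R)^p+C_{p,\epsilon}|u'|^p.
\end{equation}

\noindent\textit{\textbf{Transient case.}}
Let $T_y$ have density $h_y/\int h_y$, and let $Y$ be independent with law $G/\|G\|$. By \eqref{conv}, $T_x$ has the law of $T_a+Y$. If $\int_1^\infty t^ph<\infty$, then $\E(T_x)_+^p<\infty$, and so $\E Y^p<\infty$.

Suppose now that $\int_1^\infty t^ph=\infty$. Since $h_x/h_a\to1$,
\[
\frac{\E((T_x)_+\wedge R)^p}{\E((T_a)_+\wedge R)^p}\underset{R\to\infty}\longrightarrow\frac{\int h_a}{\int h_x}>1,
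\]
and the denominator tends to infinity. By \eqref{elem}, this forces $\E Y^p=\infty$.

\medskip\noindent\textit{\textbf{Null recurrent case.}}
Since $h$ is decreasing, as $\lambda\downarrow0$ we have
\begin{equation}\label{lap}
1-\E_x[e^{-\lambda\sigma_a}]=\frac{\int e^{-\lambda t}(h_a-h_x)\dd t}{\int e^{-\lambda t}h_a\,\dd t}\asymp\Big(\int_0^{1/\lambda}h\Big)^{-1}.
\end{equation}
So $\sigma_a$ is finite almost surely. Its mean is infinite, because $\int_0^th=o(t)$. This proves (b) for $p\ge1$. For $p<1$, the moment $\E_x\sigma_a^p$ is finite if and only if $\int_0^1\lambda^{-p-1}(1-\E_xe^{-\lambda\sigma_a})\dd\lambda$ is, and (b) follows.

\medskip\noindent\textit{\textbf{Positive recurrent case.}}
Now \eqref{lap} shows that $\E_x\sigma_a<\infty$, and $\int_0^\infty\Phi(z_t)\dd t<\infty$. This proves (c) for $p\le1$.

Let $p>1$, and let $Y$ have density proportional to $\overline G(u)=\P_x(\sigma_a>u)\un_{\{u\ge0\}}$. Thus $\E_x\sigma_a^p<\infty$ if and only if $\E Y^{p-1}<\infty$. Put $\Delta(t)=h_a(t)-h_a(t-1)$. From \eqref{conv},
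\begin{equation}\label{ren}
\Delta_+*\overline G=\Delta_-*\overline G+(h_a-h_x)*\un_{[0,1]}.
\end{equation}
By \eqref{asy}, for large $t$ we have $\Delta_+(t)=0$ and $\Delta_-(t)\asymp\int_{t-1}^t\Phi(z_u)\dd u$, and the last term of \eqref{ren} is at most $C\Delta_-(t)$. Moreover $\int\Delta_+-\int\Delta_-=h(\infty)>0$.

If $\E Y^{p-1}<\infty$, the left side of \eqref{ren} integrates $t_+^{p-1}$. Hence so does $\Delta_-$, which is the condition in (c). Conversely, assume that condition. Integrate \eqref{ren} against $(t_+\wedge R)^{p-1}$ and use \eqref{elem} on both sides to get
\[
\Big(\frac1{1+\epsilon}\int\Delta_+-(1+\epsilon)\int\Delta_-\Big)\,\E(Y\wedge R)^{p-1}\le C_\epsilon.
\]
Take $\epsilon$ small and let $R\to\infty$.\qed

\section{Total population.}\label{total}

With $\lambda=0$, Theorem \ref{main} gives all the exponential moments of the total population $I_{\sigma_a}$. The following consequence shows that any amount of immigration changes its decay rate.

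\begin{cor}
Let $X$ be a subcritical CBI process such that $\Psi'(q_*)=0$ for some $q_*<0$, and put $\mu_*=\Psi(q_*)<0$. Then
\[
\kappa=-\lim_{t\to\infty}t^{-1}\log\P_x(I_{\sigma_a}>t,\ \sigma_a<\infty)
\]
equals $|\mu_*|$ if $\Phi\equiv0$, and is strictly smaller than $|\mu_*|$ if $\Phi\not\equiv0$.
\end{cor}

\begin{proof}
For $\mu<\mu_*$ the root $q(\mu)$ does not exist, so $\kappa\le|\mu_*|$. If $\Phi\equiv0$, the pair $(0,\mu_*)$ satisfies (A0), and equality holds. If $\Phi\not\equiv0$, then at $\mu=\mu_*$ we have $\rho=0$ and $\Phi(q_*)<0$, so $(0,\mu_*)$ is not admissible. Since $(0,-\kappa)$ is admissible by Theorem \ref{tails}(a), the inequality is strict.
\end{proof}

\end{document}
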